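\documentclass[12pt,a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theo}{Theorem}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\begin{document}
\begin{center}
{\textsf{\large On the Long Range Spin Glass With Inverse Square Variances}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Consider the one dimensional Ising spin glass with independent centered
Gaussian couplings of variance $|x-y|^{-2\alpha}$. Absence of order is
classical for $\alpha>1$. We settle the borderline case $\alpha=1$: at every
positive temperature there is no spin glass long range order, and the
correlation functions are, on average, insensitive to boundary conditions
chosen independently of the couplings.
\end{abstract}

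\vspace{0.3cm}

On $\Lambda_N=\{1,\dots,N\}$, take independent centered Gaussian couplings
$J_{xy}$, $x<y$, and fields $J_x$, with variances $v_{xy}$ and $v_x$ which may
depend on $N$. For $0<\beta<\infty$, let $G$ be the random probability measure
on $\{-1,1\}^{\Lambda_N}$ given by
$$
G(\sigma)\propto\exp\Big(\beta\sum_{x<y}J_{xy}\sigma_x\sigma_y
+\beta\sum_xJ_x\sigma_x\Big).
$$
We write $\av{\cdot}$ for the average under $G$, $\E$ for the expectation over
the disorder, and $\sigma_A=\prod_{x\in A}\sigma_x$. With $|x-y|_N$ the distance
on the cycle $\Z/N\Z$, we assume that for some constants $c_1,c_2>0$,
\begin{equation}\label{hyp}
\frac{c_1}{|x-y|^2}\le v_{xy}\le\frac{c_2}{|x-y|_N^2}\,,
\qquad \lim_{N\to\infty}\frac1N\sum_xv_x=0\,.
\end{equation}
The main example is the model of Kotliar, Anderson and Stein \cite{KAS}, where
$v_{xy}=|x-y|^{-2\alpha}$, at $\alpha=1$. Condition \eqref{hyp} covers free and
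periodic boundary conditions. It covers every boundary condition $\eta$
independent of the couplings, since conditionally on $\eta$ the fields
$J_x=\sum_{y\notin\Lambda_N}J_{xy}\eta_y$ are independent Gaussians with
$\sum_xv_x=O(\log N)$. It also covers Gaussian external fields whose strength
tends to zero, however slowly.

The question treated here is whether such a system can order at low
temperature. An ordered phase was predicted in \cite{KAS} for $1/2<\alpha<1$,
and the high temperature regime is understood for all $\alpha>1/2$ \cite{FZ}.
On the other side, Khanin \cite{Kh} excluded a phase transition for
$\alpha>3/2$. For $\alpha>1$, van Enter and Fr\"ohlich \cite{EF} proved absence
of symmetry breaking, and Campanino, Olivieri and van Enter \cite{COE} proved
weak uniqueness of the Gibbs state; see \cite{R} for ground states. These
arguments need the interaction between two half-lines to have finite variance.
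At $\alpha=1$ that variance diverges logarithmically. For the ferromagnet
\cite{FS} and for percolation \cite{NS}, a logarithmic divergence is enough to
produce order. For the spin glass, the threshold has been approached by
renormalization group calculations \cite{KAS,M} and by simulations of a diluted
version \cite{LPRR}, but to our knowledge its low temperature behavior has not
been determined rigorously. We show that there is no order.

Our argument loosely resembles the idea of Friedli, de Lima and Sidoravicius \cite{FLS}
that edges with lacunary lengths serve as independent coordinate directions, so
that a long range model is effectively high dimensional. We work in the
space of couplings. Around a given site, the lengths $2^j$, $j\le k$, provide
about $k$ almost orthogonal directions. The couplings can be translated in all
of them at once at a vanishing cost, as in the Mermin--Wagner argument
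\cite{Pf}, and the effect is large enough to beat the logarithmic interaction.
This rules out the chaotic response of the state to that interaction. An
energy--entropy argument, in the spirit of \cite{SS}, then rules out order.

\begin{theo}\label{T1}
Under \eqref{hyp}, for every $\beta<\infty$,
\begin{equation}\label{main}
\lim_{n\to\infty}\ \limsup_{N\to\infty}\
\frac1{Nn}\sum_{|x-y|_N<n}\E\av{\sigma_x\sigma_y}^2=0\,.
\end{equation}
Moreover $N^{-2}\sum_{x,y}\E\av{\sigma_x\sigma_y}^2\to0$, and the
Edwards--Anderson order parameter $N^{-1}\sum_x\E\av{\sigma_x}^2$ tends to $0$.
\end{theo}

\begin{theo}\label{T2}
Let $\av{\cdot}$ and $\av{\cdot}'$ be defined by the same couplings $(J_{xy})$
and by two families of fields, each satisfying the assumptions above. Then for
every $\beta<\infty$ and every finite $A\subset\Z$,
$$
\lim_{N\to\infty}\frac1N\sum_{x:\,A+x\subset\Lambda_N}
\E\big(\av{\sigma_{A+x}}-\av{\sigma_{A+x}}'\big)^2=0\,.
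$$
\end{theo}

Besides Gaussian integration by parts, we use three standard facts.
\begin{enumerate}
\item[(a)] (Brascamp and Lieb \cite{BL}.) If $(K_e)$ has density
$\exp(-\sum_eK_e^2/2t_e-\Phi(K))$ with $\Phi$ convex, then
$\mathrm{Var}(\sum_ea_eK_e)\le\sum_ea_e^2t_e$.
\item[(b)] If $W,W'$ are standard Gaussian vectors with
$\mathrm{Cov}(W,W')=\rho\,\mathrm{Id}$, $0\le\rho\le1$, and $\E f(W)=0$, then
$0\le\E f(W)f(W')\le\rho\,\E f(W)^2$ and $\E f(W)^2\le\E|\nabla f(W)|^2$.
\item[(c)] The relative entropy $H$ is jointly convex, decreases under taking
marginals, and satisfies $\int f\,d\nu\le H(\nu|\mu)+\log\int e^f\,d\mu$.
\end{enumerate}
Constants $C$ depend only on $\beta,c_1,c_2$.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
Add a site $*$ carrying a free spin, and replace the field $J_x$ by a coupling
between $x$ and $*$. This leaves $\av{\sigma_x\sigma_y}$ unchanged and makes $G$
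invariant under the global spin flip. For a pair $e=\{x,y\}$, write
$\sigma_e=\sigma_x\sigma_y$, $h_e=\beta J_e$ and $t_e=\beta^2v_e$. Pairs with
$t_e=0$ carry no coupling.

Next, relabel the cycle by a uniformly chosen rotation or reflection $\omega$,
independent of everything else, and regard the sites as integers modulo $N$.
From now on $\E$ also averages over $\omega$ and over the spins, and $\E_\omega$
is the expectation given $\omega$. Let $\sigma,\tau$ be independent samples from
$G$. Thanks to $\omega$, the field $q_x=\sigma_x\tau_x$ is stationary.

\step{Step 1. Choice of the scales.}
For a stationary field $f$ on the cycle with $|f|\le1$, let $M_j(x)$ be the
average of $f$ over $[x,x+2^j)$, and put $r_j=\E M_j(0)^2$. Then
\begin{equation}\label{incr}
r_j-r_{j+1}=\tfrac14\,\E\big(M_j(0)-M_j(-2^j)\big)^2\ge0\,.
\end{equation}
Take $f=q$. For $2^{j-2}<n\le2^{j-1}$ and $N$ large, the average in
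\eqref{main} is at most $8r_j$. If $R=N^{-1}\sum_xq_x$, then $\E R^2\le r_j$ by
Jensen's inequality. Here $\E R^2=N^{-2}\sum_{x,y}\E\av{\sigma_x\sigma_y}^2$,
and the Edwards--Anderson parameter is
$\E[\sigma_*\tau_*R]\le(\E R^2)^{1/2}$. So it suffices to show that
$\lim_j\limsup_Nr_j=0$.

Suppose not. Then there are $r>0$ and a subsequence of $N$ along which every
$r_j$ converges to a limit $\bar r_j\ge2r$. For each integer $m\ge2$, the series
$\sum_n(\bar r_{m^{n-1}}-\bar r_{m^n+1})$ converges, so its terms are $o(1/n)$
along a subsequence. Letting $m\to\infty$, we find integers $k\to\infty$ and
$k_0=o(k)$ with $(\bar r_{k_0}-\bar r_{k+1})\log k\to0$. Set
$$
L=\lceil4\log_2k\rceil\,,\qquad \cS=\{k_0+L,\dots,k\}\,,\qquad
\epsilon=r_{k_0}-r_{k+1}\,.
$$
Thus $|\cS|=k-o(k)$. For each $k$ we take $N$ so large that $r_{k+1}\ge r$ and
\begin{equation}\label{small}
L\epsilon\to0\,,\qquad k2^k/N\to0\,,\qquad 2^kN^{-1}\sum_xv_x\to0\,.
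\end{equation}
All limits below are taken along this sequence.

\step{Step 2. Different scales are almost orthogonal.}
Let $\psi(t)=t$ or $\psi(t)=t^2$, and
$Y_j(x)=\psi(M_j(x))-\psi(M_j(x-2^j))$. We claim that
\begin{equation}\label{orth}
\E\Big(\sum_{j\in\cS}Y_j(0)\Big)^2\to0\,.
\end{equation}
By \eqref{incr}, $\E Y_j(0)^2\le16(r_j-r_{j+1})$. Hence the pairs of scales at
distance at most $L$ contribute at most $16(2L+1)\epsilon$. For $j<l$,
stationarity gives
$$
\big|\E Y_j(0)Y_l(0)\big|
=\big|\E\,\psi(M_j(0))\big(Y_l(0)-Y_l(2^j)\big)\big|\le8\cdot2^{j-l},
$$
because $|M_l(x)-M_l(x+2^j)|\le2^{1+j-l}$. The other pairs therefore contribute
at most $16k2^{-L}$, and \eqref{orth} follows.

\step{Step 3. The cut, and translations of the couplings.}
Let $I=[0,2^k)$, and let $O$ consist of all the other sites, including $*$. The
{\it cut} is the set of pairs joining $I$ to $O$. Put
$V=\sum_{e\in\rm cut}t_e$ and
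$$
B_j^+=[0,2^j)\,,\qquad B_j^-=[-2^j,0)\,,\qquad B_j=B_j^-\cup B_j^+\,.
$$
Let $d_e\in[0,1]$ be functions of $\omega$ such that the law of $(t_e,d_e)_e$ is
invariant under the reflection $x\mapsto2^k-1-x$. Then
\begin{equation}\label{cut}
\E\sum_{e\in\rm cut}t_ed_e\le C\Big(1+\sum_{j=0}^kD_j\Big),
\quad\text{where}\quad
D_j=4^{-j}\sum_{x\in B_j^+,\,y\in B_j^-}\E d_{xy}\,.
\end{equation}
Indeed, pairs containing $*$ contribute $o(1)$ by \eqref{small}. By symmetry it
is enough to count the pairs $\{x,-n\}$, $x\in I$, $n\ge1$, whose cyclic
distance is $x+n$. Those with $n>2^k$ contribute at most $C$. Each remaining
pair has $t_e\le C4^{-j}$, where $j$ is the first index with $x\in B_j^+$ and
$-n\in B_j^-$. This proves \eqref{cut}. In particular $\E V\le Ck$.

Let $\Omega$ be the event that $\omega$ does not place the bond between the
original sites $N$ and $1$ inside $B_k$. By \eqref{small},
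$k\,\mathbf{P}(\Omega^c)\to0$. For real weights $\phi=(\phi_e)$ supported on
pairs in $B_k$, define
$$
Q_\phi(\sigma,\tau)=\sum_e\phi_e\sigma_e\tau_e\,,\qquad
\|\phi\|^2=\sum_{e=\{x,y\}}\phi_e^2|x-y|^2.
$$
On $\Omega$, the lower bound in \eqref{hyp} gives
$\sum_e\phi_e^2/t_e\le C\|\phi\|^2$.

Make the gauge transformation $K_e=h_e\sigma_e$. The partition function $Z$ is
gauge invariant. So, given $\omega$, the vector $K$ is independent of $\sigma$
and has density
$$
p(K)\propto\exp\Big(-\sum_e\frac{K_e^2}{2t_e}+\sum_eK_e-\log Z(K)\Big).
$$
Given $(h,\sigma)$, the configuration $\sigma\tau$ has the Gibbs law with
couplings $K$. Thus averages such as $\av{Q_\phi}$, taken over $\tau$ with
$\sigma$ fixed, are functions of $K$. With $\Gamma=\sum_e\phi_eK_e/t_e$, the
logarithmic derivative of $p$ in the direction $\phi$ is $-T$, where
$$
T=\Gamma-\sum_e\phi_e+\av{Q_\phi}\,,\qquad\E_\omega T=0\,.
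$$
Since $\log Z$ is convex, (a) shows that on $\Omega$ the standard deviation of
$\Gamma$ given $\omega$ is at most $C\|\phi\|$. Hence on $\Omega$, for every
constant $b$,
\begin{equation}\label{score}
\E_\omega|T|\le C\|\phi\|+2\E_\omega|Q_\phi|\,,\qquad
\E_\omega T^2\le C\|\phi\|^2+2\E_\omega(Q_\phi+b)^2,
\end{equation}
where $Q_\phi=Q_\phi(\sigma,\tau)$. Integration by parts against $T$ is a form
of the Ghirlanda--Guerra identities \cite{GG}, and formula \eqref{ratio} below
is a linear version of Panchenko's invariance property \cite{P}.

\step{Step 4. Gluing.}
Let $\phi=\phi^1-\phi^2$, where $\phi^1$ is supported on pairs inside one of the
sets $I,O$ and $\phi^2$ on pairs inside the other. Assume that
\begin{equation}\label{glh}
\sum_e\phi_e=0\,,\quad\sum_e|\phi_e|\le2k\,,\quad\|\phi\|\to0\,,\quad
\E|Q_\phi(\sigma,\tau)|\to0\,.
\end{equation}
Let $G'$ be a second Gibbs measure whose couplings, given $\omega$, are
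independent centered Gaussians, with mean total variance at most $Ck$ on the
cut. Assume that they equal the couplings of $G$ inside the set that carries
$\phi^2$. Let $\sigma'$ be a sample from $G'$, independent of $\sigma$ given the
disorder. We claim that
\begin{equation}\label{glue}
\E Q_{\phi^1}(\sigma,\tau)-\E Q_{\phi^2}(\sigma,\sigma')\le o(k)\,.
\end{equation}

Fix $\lambda>0$. Since $\sum_e\phi_e=0$, on $\Omega$ we have
\begin{equation}\label{ratio}
\frac{p(K+\lambda\phi)}{p(K)}
=\frac{\exp\big(-\lambda\Gamma-\frac12\lambda^2\sum_e\phi_e^2/t_e\big)}
{\av{e^{\lambda Q_\phi}}}\,.
\end{equation}
The left side tends to $1$ in probability, by \eqref{score}, \eqref{glh} and the
bound $\int|p(K+\lambda\phi)-p(K)|\,dK\le\lambda\E_\omega|T|$. Also
$\E_\omega\Gamma=-\E_\omega Q_\phi$, so $\Gamma\to0$ in probability. Therefore
the event $\mathcal{A}=\{\av{e^{\lambda Q_\phi}}\le2\}$ has probability tending
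to $1$.

Suppose that $\phi^2$ is carried by $I$; the other case is the same. Let
$\nu=G'_I\otimes G_O$ be the product of the indicated marginals. Let
$G^0=G^0_I\otimes G^0_O$ be the Gibbs measure obtained from $G$ by deleting the
cut, and let $w=\sum_{e\in\rm cut}h_e\sigma_e$. By spin flip symmetry,
$\int w\,dG^0=\int w\,d\nu=0$. Hence
$$
H(\nu|G)=H(G'_I|G^0_I)+H(G_O|G^0_O)+\log\int e^w\,dG^0 .
$$
The last term is nonnegative and has expectation at most $\E V/2$, both by
Jensen's inequality. Next, $H(G_O|G^0_O)\le H(G|G^0)\le\av{w}$, and
$\E\av{w}\le\E V$ by Gaussian integration by parts. The same argument for $G'$
bounds the first term, because deleting the cut from $G'$ leaves the same
measure $G^0_I$ on $I$. Thus $\E H(\nu|G)\le Ck$.

Now apply (c) to $\lambda Q_\phi(\sigma,\cdot)$ on $\mathcal A$, and use
$|Q_\phi|\le2k$ elsewhere. The left side of \eqref{glue} equals
$$
\E\int Q_\phi(\sigma,\cdot)\,d\nu\le\frac{\log2+Ck}{\lambda}
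+2k\,\mathbf{P}(\mathcal{A}^c)\,.
$$
Since $\lambda$ is arbitrary, \eqref{glue} follows.

\step{Step 5. Refreshing the cut preserves the overlap inside blocks.}
Fix an integer $a\ge1$, and set $s=2^{-a/4}$, $\rho=1-s$ and $u=1-\rho^2$. On
the cut, write $h_e=\sqrt{t_e}\,W_e$, and replace $W$ by
$W'=\rho W+\sqrt u\,\xi$, where $\xi$ is an independent standard Gaussian
vector. This is the usual perturbation in the study of disorder chaos
\cite{Ch}. Let $h'$, $G'$, $\av{\cdot}'$ and $\sigma'$ be the resulting
couplings, Gibbs measure, average and sample. Given $\omega$, the vectors $h'$
and $h$ have the same law. From here on, $o(\cdot)$ may depend on $a$, but $C$
does not.

Let $B$ be an interval of length $2^j$, and let $i\le j$. Divide $B$ into
consecutive blocks of length $2^i$. For a pair of configurations, let $Q_i(B)$
be the average, over these blocks, of the squared mean of their product on the
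block. We write $Q_i(B)$ for the pair $(\sigma,\tau)$ and $Q'_i(B)$ for the pair
$(\sigma,\sigma')$. These quantities lie in $[0,1]$ and decrease with $i$, and
$\E Q_i(B)=r_i$. Moreover $Q_i(B)=2^{-i}+Q_\phi$, where $\phi_e=2^{1-i-j}$ for
pairs inside a block and $\phi_e=0$ otherwise. These weights satisfy
\begin{equation}\label{norm}
\sum_e\phi_e=1-2^{-i},\qquad\|\phi\|^2\le2^{1+i-j}.
\end{equation}

We first treat short blocks. Apply Step 4 to
$$
Q_\phi=\pm\sum_{j\in\cS}\big(Q_{j-L}(B_j^+)-Q_{j-L}(B_j^-)\big).
$$
By \eqref{norm}, the first two conditions in \eqref{glh} hold, and
$\|\phi\|\le Ck2^{-L/2}\to0$. Replacing each $Q_{j-L}$ by the smaller quantity
$Q_j$ changes the sum in $L^1$ by at most
$2\sum_{j\in\cS}(r_{j-L}-r_j)\le2L\epsilon$. The new sum tends to zero by
\eqref{orth} with $\psi(t)=t^2$. So \eqref{glh} holds, and averaging
\eqref{glue} over the two signs gives
\begin{equation}\label{short}
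\sum_{j\in\cS}\big(r_{j-L}-\E Q'_{j-L}(B_j)\big)\le o(k)\,.
\end{equation}

We now pass to blocks of length $2^{j-a}$, taking $k$ so large that $L\ge2a$.
Let
$$
U=\sum_{j\in\cS}\big(Q_{j-L}(B_j)-Q_{j-a}(B_j)\big),
$$
and let $U'$ be the same expression for $(\sigma,\sigma')$. Then $0\le U\le k$
and $\E U\le L\epsilon$, so $\E U^2=o(k)$. Write $U=Q_\phi+b$. The weights
$\phi$ vanish on the cut. The weights of $Q_{j-a}(B_j)$ equal $2^a4^{-j}$ on
their support, so on each pair the square of their sum over $j$ is at most twice
the sum of their squares. With \eqref{norm}, this gives
$\|\phi\|^2\le Ck2^{-a}+o(1)$. By \eqref{score},
$$
\E[T^2\mathbf{1}_\Omega]\le Ck2^{-a}+o(k)\,.
$$
Consider $X=\log Z(h)-\log Z(h')$. The two terms have the same mean given the
couplings off the cut, so (b) gives $\E X^2\le4\E V\le Ck$. By gauge invariance,
$X$ is a function of $K$ and of the Gaussian vector $(\xi_e\sigma_e)$, which is
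independent of $K$. Its derivative in $K$ in the direction $\phi$ is the average
of $U-U'$ over $\tau$ and $\sigma'$. Integrating by parts, we get
$\E_\omega(U-U')=\E_\omega[XT]$ on $\Omega$. The Cauchy--Schwarz inequality then
gives $|\E U-\E U'|\le Ck2^{-a/2}+o(k)$. Together with \eqref{short}, this
yields
\begin{equation}\label{long}
\sum_{j\in\cS}\big(r_{j-a}-\E Q'_{j-a}(B_j)\big)\le Cs^2k+o(k)\,.
\end{equation}

\step{Step 6. An exponential bound on variations of the overlap.}
Let
$$
g_j=Q_{j-a}(B_j)-Q_{j+1}(B_j)\in[0,1]\,,\qquad g=\sum_{j\in\cS}g_j\,,
$$
and define $g'_j,g'$ likewise for $(\sigma,\sigma')$. We claim that
\begin{equation}\label{JN}
\E\exp\Big(\frac{g-8k2^{-a}}{16a}\Big)\le2\,.
\end{equation}
This is a John--Nirenberg estimate \cite{JN}, and it uses only stationarity.
Fix $q$, extended periodically to $\Z$, and let $g_j(x)$ be the value of $g_j$
for $q$ shifted by $x$. It suffices to prove \eqref{JN} when the only randomness
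is a uniform point $x\in[0,2^k)$.

Let $\mathcal{F}_n$ be generated by the dyadic interval of length $2^n$ that
contains $x$, and put $\hat g_j=\E[g_j|\mathcal{F}_{j-2a}]$. Shifting by less
than $2^{j-2a}$ changes the mean over a block of length at least $2^{j-a}$ by at
most $2^{1-a}$. Hence $|g_j-\hat g_j|\le8\cdot2^{-a}$.

Let $B$ be a dyadic interval of length $2^n$, $n\le k$. Set $q$ to zero outside
the concentric interval of triple length. This does not change $g_j(x)$ for
$x\in B$ and $j\le n$, and $g_j$ remains nonnegative everywhere. For the
truncated sequence, $P_i=\sum_{x\in\Z}M_i(x)^2$ decreases with $i$, we have
$P_0\le3\cdot2^n$, and $\sum_{x\in\Z}g_j(x)=P_{j-a}-P_{j+1}$. Summing over $j$
gives $\sum_{j\le n}\sum_{x\in B}g_j(x)\le3(a+1)2^n$. Therefore
$$
\E\Big[\sum_{j\in\cS,\ j\le n+2a}\hat g_j\,\Big|\,\mathcal{F}_n\Big]
\le3(a+1)+2a\le8a\,.
$$
Now $(\sum_j\hat g_j)^l\le l!\sum_{j_1\ge\dots\ge j_l}\hat g_{j_1}\cdots\hat
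g_{j_l}$. Condition on $\mathcal{F}_{j_{l-1}-2a}$, sum over $j_l$, and iterate.
This gives $\E(\sum_j\hat g_j)^l\le l!\,(8a)^l$, and \eqref{JN} follows.

\step{Step 7. The entropy cost of refreshing the cut.}
For a pair $e$ in the cut, define
$$
d_e=\E_\omega\big[\av{\sigma_e}^2-\av{\sigma_e}\av{\sigma_e}'\big],
\qquad\Delta=\sum_{e\in\rm cut}t_ed_e\,.
$$
Flipping all the spins in $I$ shows that $\av{\sigma_e}$ is an odd function of
$W$. So (b) gives
\begin{equation}\label{odd}
s\,\E_\omega\av{\sigma_e}^2\le d_e\le1\,.
\end{equation}
We claim that
\begin{equation}\label{ent}
H\big(\mathrm{law}(\sigma,\sigma')\,\big|\,\mathrm{law}(\sigma,\tau)\big)
\le\tfrac12s^2\,\E V+2s\,\E\Delta\,.
\end{equation}
By convexity we may fix $\omega$. Let
$z(\sigma)=(\sqrt{t_e}\,\sigma_e)_{e\in\rm cut}$, so that $|z|^2=V$, and put
$m=\av{z}$ and $m'=\av{z}'$. We compare the law of $(h,\sigma,\sigma',\xi)$ with
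a planted law, as in \cite{AC}, but we plant only the thermal part of $z$.
Namely, we sample $(h,\sigma,\tau)$ as before, and then take $\xi$ Gaussian with
identity covariance and mean $\sqrt u\,(z(\tau)-m)$. The logarithm of the
density of the first law with respect to the second is
\begin{align*}
&\log\frac{G'(\sigma')}{G(\sigma')}-\sqrt u\,\xi\cdot(z(\sigma')-m)
+\frac u2|z(\sigma')-m|^2\\
&\qquad=-s\,W\cdot z(\sigma')+\sqrt u\,\xi\cdot m+\log\frac{Z(h)}{Z(h')}
+\frac u2|z(\sigma')-m|^2 .
\end{align*}
Under the first law, the two middle terms have mean zero. Put
$\chi=V-\E_\omega|m|^2\in[0,V]$. Since $W-\rho W'$ is independent of $h'$,
Gaussian integration by parts gives
$\E_\omega[W\cdot m']=\rho\,\E_\omega[W'\cdot m']=\rho\chi$. Also
$\E_\omega|z(\sigma')-m|^2=\chi+2\Delta$. The relative entropy of the two laws
is therefore
$$
\big(\tfrac u2-s\rho\big)\chi+u\Delta=\tfrac12s^2\chi+u\Delta\,.
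$$
The terms of first order in $s$ in the coefficient of $\chi$ have cancelled.
Since $u\le2s$, taking marginals proves \eqref{ent}.

\step{Step 8. Conclusion.}
Define $D_j$ as in \eqref{cut}, with the $d_e$ of Step 7, and let
$D=\sum_{j\in\cS}D_j$. The product of the mean overlaps on $B_j^+$ and $B_j^-$
is $2Q_{j+1}(B_j)-Q_j(B_j)$. Hence
$$
D_j=(2r_{j+1}-r_j)-\E\big[2Q'_{j+1}(B_j)-Q'_j(B_j)\big].
$$
By \eqref{odd}, $D_j\ge s(2r_{j+1}-r_j)\ge s(r-\epsilon)$ for $j\in\cS$, so
\begin{equation}\label{lower}
D\ge srk-o(k)\,.
\end{equation}
On the other hand, $2r_{j+1}-r_j\le r_{j-a}$ and $Q'_j\le Q'_{j-a}$. Thus
$D_j\le r_{j-a}-\E Q'_{j-a}(B_j)+2\E g'_j$, and \eqref{long} gives
$$
D\le Cs^2k+2\E g'+o(k)\,.
$$
By (c), \eqref{JN} and \eqref{ent},
$$
\E g'\le8k2^{-a}+16a\big(\log2+\tfrac12s^2\,\E V+2s\,\E\Delta\big).
$$
By \eqref{cut}, $\E V\le Ck$ and $\E\Delta\le CD+o(k)$. Altogether,
$$
D\le Cas^2k+CasD+o(k)\,.
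$$
Since $as=a2^{-a/4}$ tends to $0$ as $a\to\infty$, we get $D\le Cas^2k+o(k)$ for
every large $a$. Comparing with \eqref{lower} and letting $k\to\infty$, we find
$r\le Ca2^{-a/4}$ for every large $a$. This contradicts $r>0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Keep the site $*$ and the relabelling $\omega$, and let $G'$ now be the Gibbs
measure with the second family of fields. Fix $n\ge1$, and set
$$
\delta_N=\E\big[\av{\sigma_0\sigma_n}^2
-\av{\sigma_0\sigma_n}\av{\sigma_0\sigma_n}'\big].
$$
Suppose that $\delta_N\ge\delta>0$ along a subsequence. Along it, choose $k$,
$\cS$ and $N$ as in Step 1, for the stationary field $f_x=q_xq_{x+n}$, so that
\eqref{small} holds for both families of fields. The lower bound $r$ plays no
role in this choice, nor in Steps 2--4.

Let $\phi^1$ be the sum over $j\in\cS$ of the weights equal to $2^{-j}$ on the
pairs $\{x,x+n\}\subset B_j^-$. Define $\phi^2$ in the same way from $B_j^+$,
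and let $\phi=\phi^1-\phi^2$. Then $\|\phi\|\le Cn2^{-L/2}$, and
$Q_\phi=-\sum_{j\in\cS}Y_j(0)+O(n2^{-L})$ with $\psi(t)=t$. So \eqref{glh} holds
by \eqref{orth}. The measures $G$ and $G'$ have the same couplings inside $I$,
and \eqref{glue} applies. By stationarity its left side is
$(|\cS|-o(1))\delta_N$, a contradiction. Hence $\limsup_N\delta_N\le0$.
Exchanging $G$ and $G'$ and adding, we obtain
\begin{equation}\label{pair}
\E\big(\av{\sigma_0\sigma_n}-\av{\sigma_0\sigma_n}'\big)^2\to0\,.
\end{equation}

Return to the original model on $\Lambda_N$, and fix $A$ and $x$ with
$A+x\subset\Lambda_N$. Delete the couplings inside $A+x$, and let $\mu,\mu'$ be
the marginals on $A+x$ of the two resulting Gibbs measures. The marginals of $G$
and $G'$ are obtained by tilting $\mu$ and $\mu'$ by $\exp(\sum_eh_e\sigma_e)$,
the sum running over the pairs in $A+x$. These $h_e$ are independent of
$(\mu,\mu')$. For $N$ large, their variances $t=(t_e)$ range over a fixed
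compact set of positive vectors.

Let $\Psi(\mu,\mu',t)$ be the expectation over these $h_e$ of the sum of the
squared differences between all one and two point functions of the tilted
measures. Let $\Theta(\mu,\mu',t)$ be the expected squared difference between
their averages of $\sigma_{A+x}$. Both are continuous functions on a compact
set.

Suppose that $\Psi=0$. Then the logarithms of $\int e^{\sum h_e\sigma_e}d\mu$
and $\int e^{\sum h_e\sigma_e}d\mu'$ have the same gradient for every $h$, so
these two integrals coincide. It follows that the integrals of
$\sigma_ye^{\sum h_e\sigma_e}$ also coincide, for every $y\in A+x$.
Differentiating at $h=0$, we see that $\mu$ and $\mu'$ have the same even and
odd moments. Thus $\mu=\mu'$ and $\Theta=0$.

By compactness, for every $\theta>0$ there is a finite $C_{\theta,A}$ such that
$\Theta\le\theta+C_{\theta,A}\Psi$. The average of $\E\Psi$ over $x$ tends to
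zero, by Theorem \ref{T1} for the one point functions and by \eqref{pair} for
the two point functions. Letting $\theta\to0$ completes the proof. \qed

\medskip
\noindent{\bf Remark.} The proof gives no rate in \eqref{main}. It therefore
leaves open the possibility of a transition of Kosterlitz--Thouless type, below
which the correlations decay slowly. As in \cite{COE}, uniqueness is meant in
the weak sense: boundary conditions that depend on the couplings are not
covered.

\end{document}
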